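# An optimal online contention resolution scheme for the size-stochastic knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items with independent random sizes in $[0,1]$ and total expected size at most $1$ arrive online at a unit knapsack. A size is revealed only after an attempt to insert the item, and an overflow loses that item and all later ones. Yoshinaga and Kawase showed that the best acceptance probability that can be guaranteed to every item lies between $1/3$ and $3/7$. We show that it equals $3/7$.

## 1. Introduction

**The problem.** The sizes $S_1,\dots,S_n\in[0,1]$ are independent. Their distributions are fixed in advance but revealed one at a time. On seeing the distribution of $S_i$, the algorithm either skips item $i$ or tries it. An item tried at load $w$ is accepted if $w+S_i\le1$, and the load becomes $w+S_i$. Otherwise this item and all later ones are rejected. Under the promise $\sum_i\mathbb E S_i\le1$, the goal is to maximize $\min_i\Pr[\text{item } i\text{ is accepted}]$. This is the *hard-constraint size-stochastic knapsack OCRS problem* of Yoshinaga and Kawase [6].

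**Previous results.** To my knowledge, the best known bounds are those of [6]:

- Their *aggressive* algorithm guarantees $1/3$, and cannot guarantee more.
- No algorithm guarantees more than $3/7$.
- Their *reserved* algorithm guarantees $3/7$ when all sizes lie in $\{\delta,1\}$ for a sufficiently small $\delta>0$.

They also settled the soft-constraint variant, in which the overflowing item is accepted and the answer is $1/2$. For sizes at most $1/k$, Alaei, Hajiaghayi and Liaghat [2] obtain $1-1/\sqrt k$. In a different model, sizes are seen before the decision and the guarantee is conditional on the size. There the tight constant is $1/(3+e^{-2})$, due to Jiang, Ma and Zhang [3]; see [4] for a variant with two arrival orders.

**New result.** We close the gap for arbitrary size distributions.

> **Theorem 1.** For every $\beta\in(0,1]$ there is an online algorithm that, on every instance with $\sum_i\mathbb E S_i\le\beta$, accepts each item with probability exactly
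> $$\pi=\frac{3}{3+4\beta}.$$
> The algorithm knows neither $n$ nor the future distributions. In particular, the optimal acceptance probability for the hard-constraint problem is exactly $3/7$.

The bound is also tight at $\beta=1/2$, where it equals $3/5$ (Section 5).

**Method.** Like Alaei's magician [1,2], the algorithm tracks the distribution of its own load. From both hard-constraint algorithms of [6] we take the idea of keeping a fixed mass of sample paths in use and replenishing it from empty paths. The new ingredients are a potential depending on the load and the remaining budget, and a minimax step that decides which paths try the item. This step reduces the theorem to two inequalities about a single item, Lemmas 3 and 4.

We write $x^+=\max\{x,0\}$ and $\mathbb E[X;\mathcal A]=\mathbb E[X\mathbf 1_{\mathcal A}]$.

## 2. The algorithm

### States

The algorithm carries a random label: *reserve*, *active* or *retired*. On a reserve path no item has been tried. On an active path no overflow has occurred. On a retired path no further item will be tried.

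A *state* is a pair $(K,\nu)$, with $K\le1/\pi$ and $\nu$ a probability measure on $[0,1]$, such that
$$\Pr[\text{reserve}]=1-\pi K,\qquad \Pr[\text{active and load}\in\cdot\,]=\pi\,\nu(\cdot).$$
The state is a deterministic function of the distributions seen so far, so the algorithm knows it. We measure *mass* in units of $\pi$. Thus the active mass is $1$, and $K$ is the mass drawn from the reserve so far. Initially the algorithm becomes active with probability $\pi$, so $K=1$ and $\nu$ is the point mass at $0$.

### The potential

For $z,h,w\in[0,1]$, put
$$D_z(w)=z\min\{\tfrac43w,\tfrac12\}+(2w-1)^+,\qquad g(w)=\min\{h,D_z(w)\},\qquad t=\tfrac12+\tfrac h2-\tfrac z4 .$$
We suppress the dependence of $g$ and $t$ on $z$ and $h$. We have
$$D_z(s)\le\max\{\tfrac43zs,\ 2s-1+\tfrac z2\},\qquad g(s)\le\max\{\tfrac43z,\ \tfrac ht\}\,s\le\tfrac43s. \tag{1}$$
For the bound on $g$, note that the line $2s-1+z/2$ is negative at $0$ and equals $h$ at $t$, and that $\frac43t\ge\frac13+\frac23h\ge h$.

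Let $S$ be the size of the current item. Put $\mu=\mathbb ES$ and $e=\mathbb E g(S)$, and define
$$
\begin{aligned}
\mathrm{Skip}_h(w)&=g(w)+1-h+e,\\
\mathrm{Try}_h(w)&=\mathbb E[g(w+S);\,w+S\le1]+(1+e)\Pr[w+S>1].
\end{aligned}
$$
Both functions are nondecreasing in $z$, and concave and continuous in $h$. Moreover, $\mathrm{Try}_h$ is nondecreasing in $h$.

**Lemma 2 (one step).** Let the state be $(K,\nu)$ and fix $z\in[0,1]$. Suppose that $K+T\le1/\pi$ and
$$\int\min\{\mathrm{Skip}_h,\mathrm{Try}_h\}\,d\nu\le T\qquad\text{for all }h\in[0,1].$$
Then the algorithm can accept the current item with probability exactly $\pi$ and reach a state $(K',\nu')$ with $K'+\int D_z\,d\nu'\le K+T$.

*Proof.* For measurable $x:[0,1]\to[0,1]$, let
$$C(x,h)=\int\big((1-x)\,\mathrm{Skip}_h+x\,\mathrm{Try}_h\big)\,d\nu .$$
These functions $x$ form a convex, weakly compact subset of $L^2(\nu)$. The function $C$ is affine and weakly continuous in $x$, and concave and continuous in $h$. Sion's minimax theorem [5] therefore gives $\min_x\max_hC=\max_h\min_xC\le T$. Fix $x$ with $C(x,h)\le T$ for all $h$. The step has three parts.

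*Try.* An active path with load $w$ tries the item with probability $x(w)$. In addition, reserve paths of mass
$$y=1-\int x(w)\Pr[w+S\le1]\,d\nu(w)$$
try it. The item always fits on a reserve path, so it is accepted on mass exactly $1$.

*Keep.* Retire the paths that overflowed. The *candidates* are the other active paths and the reserve paths just used. Let $\sigma$ be the measure of their new loads. Its total mass is $|\sigma|=1+\int(1-x)\,d\nu\ge1$.

Keep the unit mass of candidates with the smallest loads, randomizing at the threshold load $\tau$, and retire the rest. Let $\nu^\circ$ be the kept measure and take $h=\min\{1,D_z(\tau)\}$. Then $g=\min\{1,D_z\}$ on $[0,\tau]$ and $g=h$ on $[\tau,1]$. Hence
$$y+\int\min\{1,D_z\}\,d\nu^\circ=y+\int g\,d\sigma-h(|\sigma|-1)=C(x,h)\le T.$$

*Replace.* Retire the kept paths whose load has $D_z>1$, and activate an equal mass of reserve paths. Since $D_z(0)=0$, the resulting pair satisfies
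$$K'+\int D_z\,d\nu'=K+y+\int\min\{1,D_z\}\,d\nu^\circ\le K+T .$$
In particular $K'\le1/\pi$, so the reserve suffices for the whole step. ∎

The following two inequalities are proved in Sections 3 and 4.

**Lemma 3.** If $z+\frac43\mu\le1$, then for all $w,h\in[0,1]$,
$$\min\{\mathrm{Skip}_h(w),\mathrm{Try}_h(w)\}\le D_{z+4\mu/3}(w)+\tfrac43\mu .$$

**Lemma 4.** Let $W\in[0,1]$ be independent of $S$, with $\mathbb EW\le\frac14$, and put $U=\mathbb EW+\mu$. If $z\in[0,1]$ and $z\le\frac43(1-U)$, then for all $h\in[0,1]$,
$$\min\{\mathbb E\,\mathrm{Skip}_h(W),\ \mathbb E\,\mathrm{Try}_h(W)\}\le\tfrac43U .$$

### Proof of Theorem 1

Let $m$ be the remaining budget, that is, $\beta$ minus the total mean of the items processed so far. Let $\bar w=\int w\,d\nu$. We maintain the invariants
$$K+\tfrac43m+\tfrac43\bar w\le\tfrac1\pi\quad\text{and}\quad\bar w\le1-m\qquad\text{when }m>\tfrac34, \tag{I}$$
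$$K+\tfrac43m+\int D_{4m/3}\,d\nu\le\tfrac1\pi\qquad\text{when }m\le\tfrac34. \tag{II}$$
The relevant one holds initially because $1/\pi=1+\frac43\beta$. Let the next item have mean $\mu$, put $m'=m-\mu\ge0$, and let $W\sim\nu$ be independent of $S$.

1. **$m'>\frac34$.** Then $\mu<\frac14$. All active paths try the item, and so does reserve mass $r=\Pr[W+S>1]$. The unit mass on which it fits becomes the active mass, and the overflowed paths retire. Then $K'=K+r$ and
$$\bar w'=\mathbb E[W+S;W+S\le1]+r\mu\le\bar w+\mu-\tfrac34r .$$
So (I) is preserved.

2. **$m>\frac34\ge m'$.** By (I), $\bar w<\frac14$ and $U=\bar w+\mu\le1-m'$. By Lemma 4, we can apply Lemma 2 with $z=\frac43m'$ and $T=\frac43U$. This establishes (II).

3. **$m\le\frac34$.** By Lemma 3, we can apply Lemma 2 with $z=\frac43m'$ and $T=\frac43\mu+\int D_{4m/3}\,d\nu$. This preserves (II).

In each case the item is accepted with probability exactly $\pi$. The matching upper bound for $\beta=1$ is from [6] and is recalled in Section 5. ∎

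## 3. Proof of Lemma 3

Put $d=D_z(w)$ and $\lambda=\min\{\frac43+\frac{16}9w,\,2\}$. The required bound is $d+\lambda\mu$.

### Loads $w\ge3/8$

Here $\lambda=2$ and $d=\frac z2+(2w-1)^+$. Since $g(s)\le\frac z2+(2s-1)^+$,
$$\mathrm{Try}_h(w)\le\tfrac z2+\mathbb E\big[\min\{1,(2w+2S-1)^+\}+(2S-1)^+\big].$$
The expression inside the expectation is at most $(2w-1)^++2S$ if $S\le\frac12$, and at most $2S$ otherwise. So $\mathrm{Try}_h(w)\le d+2\mu$.

### Preparation for $w<3/8$

Now $d=\frac43zw$ and $\lambda=\frac43(1+\frac43w)$. If $1-h+e\le\lambda\mu$, then $\mathrm{Skip}_h(w)\le d+\lambda\mu$. By (1), this condition holds at $h=1$. Since $\mathrm{Try}_h$ is nondecreasing in $h$, we may increase $h$ until equality holds. So it suffices to prove $\mathrm{Try}_h(w)\le d+\lambda\mu$ when
$$1-h+e=\lambda\mu . \tag{2}$$
As $e\le h$, this gives $\lambda\mu\le1$.

Call $\rho$ *admissible* if $\rho=\frac43$, or if $z\le\frac23$ and $\rho=\max\{1,h+\frac13\}$. We claim that every admissible $\rho$ satisfies
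$$g(s)\le\rho s\quad(0\le s\le1),\qquad g(w+s)\le d+\tfrac34\rho\lambda s\quad(0\le s\le1-w). \tag{3}$$

For the first inequality, by (1) it suffices to check $\rho t\ge h$ when $z\le\frac23$. Then $t\ge\frac13+\frac h2$, which is at least $h$ if $h\le\frac23$. If $h\ge\frac23$, use
$$(h+\tfrac13)(\tfrac13+\tfrac h2)-h=\tfrac12(h-\tfrac13)(h-\tfrac23)\ge0.$$

For the second inequality, let $\ell(u)=\frac43zw+\rho(1+\frac43w)(u-w)$. We need $g\le\ell$ on $[w,1]$, and we have $\ell(u)\ge\frac43zu$ there. If $t\le\frac12$, then $h\le\frac z2$, so $g(u)\le\frac43zu$ and we are done.

Suppose $t>\frac12$. Since $\ell(w)\ge2w-1+\frac z2$, by (1) it suffices to show $\ell(t)\ge h$. The quantity $\ell(t)$ is concave in $w\in[0,\frac38]$. At $w=0$ it equals $\rho t\ge h$. At $w=\frac38$ the inequality reads
$$\tfrac32\rho(t-\tfrac38)\ge2t-1.$$
For $t\le\frac78$ this follows from $\rho\ge1$. For $\frac78<t\le1$ we have $h>\frac34$, and it follows from $\rho\ge\frac{13}{12}$. This proves (3).

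Put
$$r=\Pr[w+S>1],\qquad q=\mu-r(1-w)\ge\mathbb E[S;w+S\le1],\qquad\Lambda=\lambda(1-w).$$
Then $\lambda\mu=\lambda q+\Lambda r$, and (3) gives
$$\mathrm{Try}_h(w)\le(1-r)d+\tfrac34\rho\lambda q+r(1+e). \tag{4}$$
Taking $\rho=\frac43$, we are done whenever
$$e\le\Lambda-1+d. \tag{5}$$

### Loads $1/4<w<3/8$

We prove (5). Put $p=1-\lambda/2\in(0,\frac19)$. Then
$$\Lambda=\tfrac54+p-\tfrac94p^2\ge\tfrac54+\tfrac34p,\qquad d\ge\tfrac z3,\qquad e\le\tfrac43\mu\le\tfrac4{3\lambda}\le\tfrac34 .$$
If $\frac43z\ge h/t$, then (1) gives $e\le\frac43z\mu\le z(1-z)\le\frac14$, and (5) holds.

Otherwise $\mu\ge te/h$. Substituting this in (2) gives
$$1+pe\ \ge\ h+\frac{(1-p)(1-z/2)\,e}{h}\ \ge\ 2\sqrt{(1-p)(1-z/2)\,e}.$$
We have $(1+\frac34p)^2\le(1-p)(1+3p)$ for $0\le p\le\frac19$, and $(1-z/2)^{-1}\le1+z$. Therefore
$$e\le(1+z)\,\frac{1+3p}4\le\frac14+\frac34p+\frac z3\le\Lambda-1+d.$$

### Loads $w\le1/4$

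Here $\Lambda=\frac43+\frac49w(1-4w)\ge\frac43$. By (5) we may assume $\varepsilon:=e-\frac13>0$. Then $\mu>\frac14$, so $z<\frac23$ and $\rho=\max\{1,h+\frac13\}$ is admissible.

Put $U=\frac34\lambda\mu\le\frac34$ and $Q=U-r$. Then $Q\ge\frac34\lambda q\ge q\ge0$, so $r\le\frac34$. By (2)–(4),
$$h=\tfrac43(1-U)+\varepsilon,\qquad e\le rh+\rho Q,\qquad\mathrm{Try}_h(w)\le d+\rho Q+r(\tfrac43+\varepsilon).$$
Since $\lambda\mu=\frac43(Q+r)$, it remains to prove $r\varepsilon\le(\frac43-\rho)Q$.

If $\rho=1$, the first two relations and $\frac43r(1-r)\le\frac13$ give $(1-r)\varepsilon\le(1-\frac43r)Q$. Multiplying by $r$ and using $r(1-\frac43r)\le\frac13(1-r)$ gives $r\varepsilon\le Q/3$.

If $\rho=h+\frac13$, then $Q\ge3(e-Uh)$. Also $3(1-h+\varepsilon)=4U-1>0$. Hence
$$(1-h+\varepsilon)Q\ge(4U-1)(e-Uh)=U\varepsilon+(1-2U)^2(1-h)\ge U\varepsilon .$$
This rearranges to $r\varepsilon\le(1-h)Q$, as required. ∎

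## 4. Proof of Lemma 4

Put
$$r=\Pr[W+S>1],\qquad\xi=\mathbb E(W+S-1)^+,\qquad Q=U-r=\mathbb E[W+S;W+S\le1]+\xi,$$
and let $\gamma=\mathbb Eg(W)$. By (1), $\gamma\le\frac13$.

### Step 1. Reductions

If $e\le\frac13$, then $\mathbb E\,\mathrm{Try}_h(W)\le\frac43Q+\frac43r=\frac43U$. This covers the case $U\le\frac14$. So assume $U>\frac14$. By monotonicity in $z$, we may take
$$z=\tfrac43(1-U).$$

The quantity $\mathbb E\,\mathrm{Skip}_h(W)=\gamma+1-h+e$ is at most $\frac43U$ at $h=1$. As in Section 3, it suffices to prove $\mathbb E\,\mathrm{Try}_h(W)\le\frac43U$ when
$$\gamma+1-h+e=\tfrac43U\qquad\text{and}\qquad\varepsilon:=e-\tfrac13>0. \tag{6}$$
With $\theta=\varepsilon+\gamma$, this gives
$$h=z+\theta,\qquad t=\tfrac12+\tfrac z4+\tfrac\theta2>\tfrac12 .$$
From now on let
$$\rho=\frac ht,\qquad\alpha=\frac43-\rho=\frac{2-h-z}{3t}\ge0,\qquad\kappa=\rho-h=\frac{h(1-t)}t .$$
Using $1-z\ge\theta$ and $t\le1-z/4$, we get
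$$h-\tfrac43zt=\tfrac13\big(z(1-z)+\theta(3-2z)\big)\ge\tfrac13\theta(3-z)\ge\tfrac89\theta t .$$
Together with (1), this shows
$$\rho\ge\tfrac43z+\tfrac89\theta,\qquad g(s)\le\rho s. \tag{7}$$

Thus $e+\gamma\le\rho U$, which by (6) means $\alpha U\le1-h$. Multiplying by $12t$ and expanding gives
$$7z-3z^2\ge\tfrac43+6(h-\tfrac13)^2 .$$
In particular $z>\frac16$. If $\gamma>z$, then $h>2z>\frac13$, and the same inequality gives $(9z-2)(3z-1)<0$. Hence
$$z>\tfrac16,\qquad\text{and}\qquad\gamma>z\ \Longrightarrow\ z>\tfrac29 . \tag{8}$$
Since $z>0$, we have $t<1$ and $\kappa>0$.

By (7), $\mathbb E\,\mathrm{Try}_h(W)\le\rho Q+r(\frac43+\varepsilon)$. It is therefore enough to prove
$$U\varepsilon\le(\alpha+\varepsilon)Q. \tag{9}$$

### Step 2. A lower bound on $Q$ from independence

Put $c=\min\{\frac13,\frac{2(h-e)}{3z}\}\ge0$. We claim that
$$\kappa Q\ \ge\ L:=e-Uh+\frac{\gamma\,(h-e+c\theta)}h . \tag{10}$$

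Let $\tilde g(s)=\min\{h,\rho s\}$, $\tilde\gamma=\mathbb E\tilde g(W)$ and $\tilde e=\mathbb E\tilde g(S)$. The expression $\tilde g(w)+\tilde g(s)-\tilde g(w)\tilde g(s)/h$ is at most $h$, and also at most $\rho(w+s)$. Use the first bound when $w+s>1$ and the second otherwise. By independence,
$$rh+\rho(Q-\xi)\ge\tilde\gamma+\tilde e-\tilde\gamma\tilde e/h .$$
Since $rh+\rho Q=Uh+\kappa Q$, this can be written as
$$Uh+\kappa Q\ge e+\gamma\Big(1-\frac eh\Big)+\Big[(\tilde\gamma-\gamma)\Big(1-\frac eh\Big)+(\tilde e-e)\Big(1-\frac{\tilde\gamma}h\Big)+\rho\xi\Big].$$
We must show that the square bracket is at least $c\theta\gamma/h$.

Let
$$\eta=\frac{2\theta}{3z},\qquad\varphi(s)=\min\Big\{1,\frac{(s-1/2)^+}{t-1/2}\Big\}.$$
Then
$$\tilde g-g\ \ge\ \eta\,(g-h\varphi)\ \ge\ 0. \tag{11}$$
On $[0,\frac12]$ this follows from (7), which says $\rho\ge(1+\eta)\frac43z$. On $[t,1]$ all three expressions vanish. On $[\frac12,t]$ they are affine, so (11) follows from its validity at the endpoints.

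We also have
$$(w+s-1)^+\ge(2t-1)\,\varphi(w)\varphi(s). \tag{12}$$
Indeed, if $w,s>\frac12$, the left side is at least $(t-\frac12)(\varphi(w)+\varphi(s))$. Otherwise the right side vanishes.

Put $p_W=\mathbb E\varphi(W)$ and $p_S=\mathbb E\varphi(S)$. By (11) and $\mathbb EW\le\frac14$,
$$p_W\le\frac\gamma h\le\frac{\tilde\gamma}h\le\frac1{4t},\qquad\text{so}\qquad1-\frac{\tilde\gamma}h\ge(4t-1)p_W\ge2z\,p_W .$$
By (11) and (12), the three terms in the bracket are at least, respectively,
$$c\theta\Big(\frac\gamma h-p_W\Big),\qquad\theta\,(e-hp_S)\,p_W,\qquad\theta\,h\,p_Sp_W .$$
Here we used $\eta(h-e)\ge c\theta$, $2z\eta\ge\theta$ and $\rho(2t-1)\ge h\theta$. As $e>\frac13\ge c$, the sum is at least $c\theta\gamma/h$. This proves (10).

By (9) and (10), it remains to prove the scalar inequality
$$F:=(\alpha+\varepsilon)L-U\kappa\varepsilon\ \ge\ 0.$$
Put $a=z+\gamma-\frac23$. In terms of $a,\varepsilon,\gamma$,
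$$h=\tfrac23+a+\varepsilon,\qquad h-e=\tfrac13+a,\qquad U=\tfrac12+\tfrac34(\gamma-a),$$
$$t=\tfrac23+\tfrac14(a+2\varepsilon+\gamma),\qquad3t\alpha=\tfrac23-2a-\varepsilon+\gamma .$$
Since $2(h-e)=z+\gamma+a$, we also have
$$c=\frac13-\frac{(-a-\gamma)^+}{3z}. \tag{13}$$

### Step 3. The case $a\ge0$

Here $c=\frac13$, $h\in[\frac23,1]$ and $\rho\in[\frac23,\frac43]$. Put $u=(3a+2\gamma-\varepsilon)/(6h)$, so that $L=e-Uh+\frac\gamma2+u\gamma$. Substituting $\kappa=\frac43-h-\alpha$ and using (6) gives
$$F=\alpha\big[\tfrac34a(a-\gamma)+u\gamma\big]+\varepsilon\big[\alpha+h-1-\tfrac\gamma2+u\gamma\big].$$
The formulas for $h$, $t$ and $t\alpha$ give the identity
$$t\big(\alpha+h-1-\tfrac\gamma2\big)=\tfrac38t\alpha\,(2\varepsilon-\gamma-a)+\tfrac38\varepsilon\,(2\varepsilon-\gamma+3a).$$
Hence $F=\alpha F_1+(\varepsilon/t)F_2$, where
$$F_1=\tfrac34a(a-\gamma)+\tfrac38\varepsilon(2\varepsilon-\gamma-a)+u\gamma,\qquad F_2=\tfrac38\varepsilon(2\varepsilon-\gamma+3a)+tu\gamma .$$
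The ranges of $h$ and $\rho$ give $u\ge\frac a2+\frac\gamma3-\frac\varepsilon4$ and $tu\ge\frac\gamma4-\frac\varepsilon4$. Therefore
$$F_1\ge\tfrac34a^2+\tfrac34\varepsilon^2+\tfrac13\gamma^2-\tfrac14a\gamma-\tfrac38a\varepsilon-\tfrac58\varepsilon\gamma,\qquad F_2\ge\tfrac34\varepsilon^2+\tfrac14\gamma^2-\tfrac58\varepsilon\gamma .$$
Both right sides are nonnegative, because
$$\tfrac14a\gamma\le\tfrac14a^2+\tfrac1{16}\gamma^2,\qquad\tfrac38a\varepsilon\le\tfrac3{16}(a^2+\varepsilon^2),\qquad\tfrac58\varepsilon\gamma\le\tfrac12\varepsilon^2+\tfrac14\gamma^2 .$$
So $F\ge0$.

### Step 4. The case $a<0$

Put $A=-a>0$ and $Y=A+\gamma=\frac23-z$. By (8), $Y<\frac12$. Let
$$R=\frac{Uh\kappa}{\alpha+\varepsilon}.$$
Expanding $hL$ with $U=1-\frac34z$ and $\gamma=h-z-\varepsilon$, and using $h-\frac23=\varepsilon-A$, gives
$$\Delta:=\frac{hF}{\alpha+\varepsilon}=\tfrac34z(\varepsilon-A)^2+\varepsilon\big(\tfrac13-R-(1-c)\gamma\big)+c\gamma^2. \tag{14}$$
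We must show $\Delta\ge0$.

We first bound $R$. Put $H=\frac32h$, $P=1+\frac34Y$ and $P'=1+\frac32A$. Then
$$U=\tfrac12(1+\tfrac32Y),\qquad3(1-t)=2-\tfrac34Y-H,\qquad\tfrac92t(\alpha+\varepsilon)=H^2+(P+P'-3)H+PP'.$$
Applying AM–GM to the numerator and to the denominator,
$$3R=\frac{(1+\frac32Y)\,H\,(2-\frac34Y-H)}{H+PP'/H+P+P'-3}\le\frac{(1+\frac32Y)(1-\frac38Y)^2}{2\sqrt{PP'}+P+P'-3}.$$
The last numerator equals $1+\frac34Y-\frac{63}{64}Y^2+\frac{27}{128}Y^3$, which is at most $1+\frac34Y-\frac34Y^2$. Since $P,P'\ge1$ and $|P-P'|\le Y$, we have $2\sqrt{PP'}\ge P+P'-\frac14Y^2$. So the last denominator is at least $1+\frac32Y+3A-\frac14Y^2$. It follows that
$$1-3R\ \ge\ \frac{\frac34Y+\frac12Y^2+3A}{1+\frac32Y+3A}. \tag{15}$$

**Subcase $A\ge\gamma$.** We have $\gamma\le z$, since otherwise (8) would give $\frac23=z+\gamma+A>3z>\frac23$. By (13),
$$(1-c)\gamma\le\tfrac23\gamma+\tfrac13(A-\gamma)=\tfrac13Y.$$
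For fixed $Y$, the right side of (15) increases with $A$. As $A\ge Y/2$ and $Y<\frac12$,
$$1-3R\ge\frac{\frac94Y+\frac12Y^2}{1+3Y}\ge Y .$$
So all three terms of (14) are nonnegative.

**Subcase $A<\gamma$.** Here $c=\frac13$. We have $z\ge\frac29$: this follows from (8) if $\gamma>z$, and from $z+\gamma+A=\frac23$ otherwise. Hence $Y+A\le\frac32Y\le\frac23$, and
$$(\tfrac Y2+A)(1+\tfrac32Y+3A)=\tfrac Y2+\tfrac34Y^2+A+3A(Y+A)\le\tfrac34Y+\tfrac12Y^2+3A .$$
By (15), $\frac13-R\ge\frac Y6+\frac A3=\frac A2+\frac\gamma6$. Substituting in (14) and minimizing over real $\varepsilon$ gives
$$\Delta\ge\tfrac34z(\varepsilon-A)^2-\tfrac12\varepsilon(\gamma-A)+\tfrac13\gamma^2\ge\frac{\gamma^2}3-\frac{(\gamma-A)^2}{12z}-\frac{A(\gamma-A)}2 .$$
Since $\gamma\le\frac13$, we have $3\gamma z=\gamma(2-3\gamma)-3\gamma A\ge\gamma-A$. Therefore
$$\Delta\ge\tfrac13\gamma^2-\tfrac14(\gamma-A)(\gamma+2A)\ge\big(\tfrac13-\tfrac9{32}\big)\gamma^2\ge0 .$$
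This proves Lemma 4. ∎

## 5. Tightness and remarks

For completeness we give a short proof of the upper bound. For $k=2$, the construction and the bound are due to Yoshinaga and Kawase [6].

**Proposition 5.** Let $k\in\{1,2\}$ and $\beta=k/2$. No algorithm guarantees more than $3/(3+4\beta)$, even if it knows all distributions in advance.

*Proof.* Fix a small $\delta>0$. The first and last items have size $\delta$. Between them come $k$ items, each of size $1$ with probability $p=\frac12-3\delta$ and of size $\delta$ otherwise. The total mean is at most $k/2$. Give the first item weight $\frac12$ and every other item weight $1$.

The maximum expected accepted weight is given by a dynamic program with three states: empty, partly filled, and closed (full or overflowed). This program depends on $\delta$ only through $p$, and its value is continuous in $p$.

Take $p=\frac12$. Before the last item, the three states have values $(1,1,0)$. Before each middle item they have values $(\frac32,1,0)$. The initial value is thus $\max\{\frac32,\frac12+1\}=\frac32$. The total weight is $k+\frac32$. Letting $\delta\to0$, every guarantee is at most $3/(3+2k)=3/(3+4\beta)$. ∎

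So, in the worst case, knowing the future distributions does not help at $\beta=1$ or $\beta=\frac12$.

As in [6], the guarantee in Theorem 1 is for each item and is not conditional on its realized size. No running-time bound is claimed for arbitrary distributions. If all sizes are multiples of $1/N$, the step in Lemma 2 is a linear program with $O(N)$ variables: minimize $y+\int\min\{1,D_z\}\,d\nu^\circ$ over $x$ and over unit-mass measures $\nu^\circ\le\sigma$.
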